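\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Szeg\H{o}'s theorem and optimal prediction\\
on strictly pseudoconvex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\C^d$ be a polynomially convex compact set with smooth strictly pseudoconvex boundary, and let $V$ be its extremal function. We prove a Szeg\H{o} theorem for arbitrary measures $\mu$ on $K$. At every exterior point $z_0$ where the Levi form of $V$ has its maximal rank $d-1$, the normalized Christoffel function $e^{2nV(z_0)}\lambda_n(\mu,z_0)$ is asymptotically comparable to the exponential of an entropy of $\mu$. For almost every such point, the entropy is taken relative to a unique balayage of $\delta_{z_0}$, which lives on a set of $\sigma$-finite length. We also show that the Bernstein--Walsh inequality is sharp at these points up to a factor independent of the degree, and that every limit of optimal prediction measures satisfies the Szeg\H{o} condition. Some restriction on $z_0$ is necessary: there is such a set in $\C^2$, diffeomorphic to a ball, whose Widom factors at one point are unbounded.
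\end{abstract}

\noindent Keywords: Christoffel function, Szeg\H{o} condition, Widom factor, Siciak extremal function

\medskip
\noindent MSC Classification Numbers: 32U35, 32E30, 42C05, 41A17

\section{Introduction}
Let $K\subset\C^d$ be compact, let $\MM(K)$ be the set of probability measures on $K$, and let $\PP_n$ be the space of holomorphic polynomials of total degree at most $n$. The Christoffel function of a finite positive measure $\mu$ on $K$ is
$$\lambda_n(\mu,z_0)=\min\Big\{\int|p|^2d\mu:\ p\in\PP_n,\ p(z_0)=1\Big\},$$
and its reciprocal $B_n(\mu,z_0)$ is the Bergman function. A measure $\nu_n\in\MM(K)$ minimizing $B_n(\cdot,z_0)$ is an {\bf optimal prediction measure} (OPM) of order $n$. By the minimax theorem, see \cite{BLOC},
\begin{equation}\label{growth}
B_n(\nu_n,z_0)=M_n(z_0,K)^2,\qquad M_n(z_0,K):=\sup\{|p(z_0)|:\ p\in\PP_n,\ \|p\|_K\le1\}.
\end{equation}
Let $\LL$ be the class of plurisubharmonic (psh) functions $u$ on $\C^d$ with $u\le\log^+|z|+O(1)$. Let $V=V_K=\sup\{u\in\LL: u\le0\text{ on }K\}$, and put
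$$\tilde\lambda_n(\mu,z_0):=e^{2nV(z_0)}\lambda_n(\mu,z_0),\qquad \tilde B_n(\mu,z_0):=1/\tilde\lambda_n(\mu,z_0).$$
The Bernstein--Walsh inequality says that $\tilde B_n(\nu_n,z_0)\le1$. The numbers $\tilde B_n(\nu_n,z_0)^{-1/2}$ are the {\bf Widom factors} of $K$ at $z_0$.

For smooth planar sets these quantities are governed by the balayage of $\delta_{z_0}$ onto $K$, that is, by harmonic measure. Charpentier, Levenberg and Wielonsky \cite{CLW} proved that on a Jordan region of class $C^{2,\alpha}$ the OPM's tend to the balayage and $\tilde B_n(\nu_n,z_0)\to1$. Buchecker, Eichinger and Zinchenko \cite{BEZ} obtained this in class $C^{1,\alpha}$ from a Szeg\H{o} theorem for arbitrary measures. For analytic arcs, see \cite{BERW}. For several curves, Widom \cite{W} showed that the analogous normalized extremal quantities stay between two positive constants but in general oscillate. Szeg\H{o}'s theorem then becomes a two-sided estimate, as it does on Parreau--Widom sets \cite{Chr}.

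Much less is known when $d\ge2$, although the prediction problem is posed in this generality in \cite{BLOC}. For general sets one has $n$-th root asymptotics, see \cite{Bloom,K}. Alpan, Bayraktar and Levenberg \cite{ABL} began the study of Widom factors in $\C^d$ and obtained lower bounds for monic polynomials, mainly on product sets. Gauntlett and Kimsey \cite{GK} proved a Szeg\H{o}--Verblunsky theorem for certain measures on the sphere. We know of no earlier Szeg\H{o} theorem at exterior points for a general class of sets. The planar proofs rely on conformal maps, Faber polynomials and outer functions, none of which is available here.

Call $K$ {\bf admissible} if it is polynomially convex and is the closure of a bounded open set with $C^\infty$ strictly pseudoconvex boundary. Neither convexity nor connectedness is assumed. For $d=1$ these are the finite disjoint unions of smooth closed Jordan regions. We write $\Omega=\C^d\setminus K$.

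The candidates for the balayage of $\delta_{z_0}$ are the {\bf Jensen measures}
$$J(z_0):=\Big\{\omega\in\MM(K):\ u(z_0)\le V(z_0)+\int u\,d\omega\ \text{ for all }u\in\LL\Big\}.$$
This set is nonempty, convex and weak-* compact. With $d\mu/d\omega$ denoting the density of the absolutely continuous part of $\mu$, we define
$$S(\mu,z_0):=\sup_{\omega\in J(z_0)}\exp\int\log\frac{d\mu}{d\omega}\,d\omega .$$

Since $(dd^cV)^d=0$ in $\Omega$, the Levi form of $V$ has rank at most $d-1$ there. We call $z_0\in\Omega$ {\bf nondegenerate} if this rank is attained in the following weak sense: there are a complex hyperplane $H$ through $z_0$, a positive definite Hermitian form $\HH$ on $H-z_0$, and a holomorphic polynomial $Q$ with $Q(z_0)=V(z_0)$, such that
\begin{equation}\label{nondeg}
V(z)\ge\Re Q(z)+\HH(z-z_0)\qquad\text{for }z\in H\text{ near }z_0 .
\end{equation}
Let $\Delta(z_0)$ be the supremum of $\det\HH$ over all such choices. It is finite by Lemma \ref{reg} below. For $d=1$ every point is nondegenerate and $\Delta=1$. Our main results are the next two theorems.

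\begin{theorem}\label{szego}
Let $K\subset\C^d$ be admissible and let $z_0\in\Omega$ be nondegenerate. For every finite positive measure $\mu$ on $K$,
\begin{equation}\label{main}
S(\mu,z_0)\le\inf_n\tilde\lambda_n(\mu,z_0)\le\limsup_{n\to\infty}\tilde\lambda_n(\mu,z_0)\le C_0\,S(\mu,z_0).
\end{equation}
Here $C_0=C/\Delta(z_0)$, where $C$ depends only on $K$ and on a compact subset of $\Omega$ containing $z_0$. In particular, $\tilde B_n(\mu,z_0)$ is bounded if $S(\mu,z_0)>0$, and tends to infinity otherwise.
\end{theorem}

\begin{theorem}\label{opm}
Under the same assumptions, any sequence of OPM's satisfies
$$\liminf_{n\to\infty}\tilde B_n(\nu_n,z_0)\ge 1/C_0 .$$
Thus the Widom factors are bounded and $V(z_0)-\frac1n\log M_n(z_0,K)=O(1/n)$. Moreover, every weak-* limit point $\nu$ of $\{\nu_n\}_n$ satisfies $S(\nu,z_0)\ge1/C_0$.
\end{theorem}

The third result shows that the hypothesis on $z_0$ holds almost everywhere with respect to the natural measures of pluripotential theory, and that the supremum defining $S$ is then taken over a single measure.

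\begin{theorem}\label{bal}
Let $K$ be admissible, and let $\Omega^*$ be the set of nondegenerate points $z_0$ for which $J(z_0)$ has exactly one element, denoted by $\hat\delta_{z_0}$.

{\rm 1)} $\Omega^*$ contains Lebesgue-almost every point of $\Omega$ at which $(dd^cV)^{d-1}\neq0$. It has positive Lebesgue measure, and it carries the equilibrium measure of $\{V\le\tau\}$ for almost every $\tau>0$.

{\rm 2)} If $z_0$ is nondegenerate, every $\omega\in J(z_0)$ is carried by a subset of $\p K$ of $\sigma$-finite one-dimensional Hausdorff measure.
\end{theorem}

For the unit ball, $\hat\delta_{z_0}$ is the Poisson measure on the circle $\C z_0\cap\p K$. In general, for $z_0\in\Omega^*$, the fixed design $\hat\delta_{z_0}$ is asymptotically optimal within the factor $C_0$, and it is absolutely continuous with respect to every limit of OPM's. A fixed design which is optimal up to a constant must charge a set of finite length, whatever the dimension.

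Finally, Widom's boundedness theorem does not extend to all exterior points.

\begin{theorem}\label{counter}
For each $d\ge2$ there are an admissible set $K\subset\C^d$ diffeomorphic to a closed ball, a point $z_0\in\Omega$, and a measure $\mu\in\MM(K)$ such that
$$\liminf_{n\to\infty}\tilde B_n(\nu_n,z_0)=0\qquad\text{and}\qquad\limsup_{n\to\infty}\tilde\lambda_n(\mu,z_0)=\infty .$$
\end{theorem}

Section \ref{prelim} collects the tools. Section \ref{poisson} contains the main new construction, a substitute for the exterior Poisson kernel. It attaches to every measure on $K$ a psh weight which acts as the Szeg\H{o} function does in the plane. In Section \ref{polys} we insert this weight into an $L^2$ estimate for $\db$ and obtain a bound which is uniform in the measure. The minimax theorem then yields a bound in the supremum norm; this use of the dual measure follows \cite{BLOC,CLW,BEZ}. Theorem \ref{bal} is proved in Section \ref{balsec}. Section \ref{example} gives the example and ends with a discussion of the existence of limits.

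\section{General preliminaries}\label{prelim}
Until Section \ref{example}, $K$ is a fixed admissible set. Standard facts of pluripotential theory can be found in \cite{K,GZ}. In particular $V$ is uniformly continuous on $\C^d$, and $V=\log|z|+O(1)$ at infinity.

\begin{lemma}\label{reg}
There is a smooth strictly psh function $\rho\in\LL$ such that $K=\{\rho\le0\}$, $\p K=\{\rho=0\}$, $d\rho\ne0$ on $\p K$, and $\rho-\frac12\log(1+|z|^2)$ is constant near infinity. The function $V$ is of class $C^{1,1}$ on $\overline\Omega$. Consequently there is a Lipschitz function $\ell:\C^d\to[1,\Lambda]$ such that $V=\ell\rho$ at all points of $\overline\Omega$ near $\p K$.
\end{lemma}

\begin{proof}
Let $r$ be a defining function which is strictly psh near $K$, and let $\eps>0$ be small. By polynomial convexity there are finitely many polynomials $p_j$ with $\|p_j\|_K<1$ and $\max_j|p_j|>1$ outside $\{r<\eps\}$. For $N$ large and then $c$ small, the function
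$$g=c\log\Big(\sum_j|p_j|^{2N}+c(1+|z|^2)\Big)$$
is strictly psh, negative on $K$, positive outside $\{r<\eps\}$, and at most $\frac12\log|z|$ near infinity. Take for $\rho$ a regularized maximum of $c'r$, $g$ and $\frac12\log(1+|z|^2)-C'$, with $c'$ small and $C'$ large.

We use the following theorem of Chu, Tosatti and Weinkove \cite[Corollary 1.3]{CTW}. Let $(X,\beta)$ be a compact K\"ahler manifold with nonempty smooth weakly pseudoconcave boundary, and let $f_0$ be smooth with $\beta+dd^cf_0>0$. Then the $\beta$-psh solution of $(\beta+dd^cf)^{\dim X}=0$ with $f=f_0$ on $\p X$ is of class $C^{1,1}$ up to the boundary.

Apply this to $X=\mathbb P^d\setminus\operatorname{int}K$, the Fubini--Study form, and $f_0=\rho-\frac12\log(1+|z|^2)$. The function $f+\frac12\log(1+|z|^2)$ is maximal in $\Omega$, vanishes on $\p K$, and equals $\log|z|+O(1)$ at infinity. Comparison with $(1\pm\eps)V$ shows that it equals $V$. Hence $V/\rho$ is Lipschitz on $\overline\Omega$ near $\p K$. It is at least $1$ because $\rho\le V$, and we let $\ell$ be a Lipschitz extension.
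\end{proof}

For $z\in\C^d$ and real $q\in C(K)$, put
$$\Gamma_z(q):=\sup\{k(u(z)-V(z)):\ k>0,\ u\in\LL\text{ finite and continuous},\ ku\le q\text{ on }K\}.$$
The next lemma is the usual duality for Jensen measures.

\begin{lemma}\label{dual}
We have $\Gamma_z(q)=\min_{\omega\in J(z)}\int q\,d\omega$, and
\begin{equation}\label{Sdual}
S(\mu,z)=\inf_{q\in C(K)}e^{-\Gamma_z(q)}\int e^q\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
The functional $\Gamma_z$ is superadditive and positively homogeneous, and $\min q\le\Gamma_z(q)\le\max q$. A linear functional dominating it is therefore a probability measure. Every $u\in\LL$ is a decreasing limit of smooth members of $\LL$, so these measures are exactly the elements of $J(z)$. The Hahn--Banach theorem gives the first formula.

The variational formula for relative entropy \cite[Lemma 1.4.3]{DE} reads
$$\int\log\frac{d\mu}{d\omega}\,d\omega=\inf_{q\in C(K)}\Big(\log\int e^qd\mu-\int q\,d\omega\Big).$$
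The expression in parentheses is convex in $q$, and affine and continuous in $\omega\in J(z)$. The minimax theorem gives (\ref{Sdual}).
\end{proof}

We need two classical $L^2$ results. Integrals with no measure indicated are taken with respect to Lebesgue measure.
\begin{enumerate}
\item {\it H\"ormander's estimate}, see \cite{De}. On a ball, let $\phi$ be the sum of a psh function and a smooth strictly psh function with Levi form $\Theta$. If $\alpha$ is a $\db$-closed $(0,1)$-form, the solution of $\db g=\alpha$ of least norm satisfies $\int|g|^2e^{-\phi}\le\int|\alpha|^2_\Theta e^{-\phi}$. It exists whenever the right side is finite.
\item {\it The Ohsawa--Takegoshi theorem} \cite{OT}. Let $B$ be a ball of radius at most $1$, $H$ a hyperplane, and $\phi$ psh in $B$. A holomorphic function $f_0$ on $H\cap B$ has a holomorphic extension $f$ with $\int_B|f|^2e^{-\phi}\le C\int_{H\cap B}|f_0|^2e^{-\phi}$, where $C$ is absolute.
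\end{enumerate}
The following refinement of the first result gains a factor $1/s$ on a thin layer. Its proof is the twisting argument of Berndtsson and Ph.~Charpentier \cite{BC}, in the form used by Chen \cite{Chen} and B\l ocki \cite{Bl}.

\begin{lemma}\label{twist}
Let $0<s<1$ and $N\ge2/s$. Let $y\ge0$ be smooth and psh on $\C^d$, let $\phi_0$ be psh, and put $\phi=\phi_0+Ny+\log(1+|z|^2)$. Let $\alpha\in L^2(e^{-\phi})$ be a smooth $\db$-closed $(0,1)$-form with compact support in $\{y\ge\gamma\}$, where $\gamma>0$. Then $\db g=\alpha$ has a solution with
$$\int_{\C^d}|g|^2e^{-\phi}+\frac1s\int_{\{y\le s\}}|g|^2e^{-\phi}\le C_\gamma\int(1+|z|^2)^2|\alpha|^2e^{-\phi},$$
where $C_\gamma$ depends only on $\gamma$.
\end{lemma}

\begin{proof}
Put $\eta(y)=s(2-e^{-y/s})+1-e^{-y}$ and $\psi=-\log\eta(y)$. Let $\Theta$ be the Levi form of $Ny+\psi+\log(1+|z|^2)$. Since $\eta'/\eta\le2/s\le N$ and $\eta''<0$, we have
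$$|\alpha|^2_\Theta\le(1+|z|^2)^2|\alpha|^2,\qquad|\db\psi|^2_\Theta\le b:=\frac{\eta'^2}{\eta'^2+\eta|\eta''|}<1 .$$
On a large ball, let $g$ be the solution of least norm in $L^2(e^{-\phi})$. Then $ge^\psi$ is orthogonal to the holomorphic functions in $L^2(e^{-\phi-\psi})$. H\"ormander's estimate gives
$$\int|g|^2e^{\psi-\phi}\le\int|\alpha+g\,\db\psi|^2_\Theta e^{\psi-\phi}\le\int\Big(\frac{1+b}2|g|^2+\frac3{1-b}|\alpha|_\Theta^2\Big)e^{\psi-\phi}.$$
The function $(1-b)e^\psi=(\eta+\eta'^2/|\eta''|)^{-1}$ is at least $1/7$ everywhere, and at least $1/(14s)$ where $y\le s$. On $\supp\alpha$ we have $\eta\ge1-e^{-\gamma}$, so $e^\psi/(1-b)\le7(1-e^{-\gamma})^{-2}$ there. This proves the estimate on the ball. Let the radius tend to infinity and take a weak limit.
\end{proof}

\section{A substitute for the Poisson kernel}\label{poisson}
From now on $n$ is large, and
$$s=n^{-1/2},\qquad t=\rho+3s,\qquad\Omega_s=\{\rho>-s\},\qquad N_\delta=\Omega_s\cap\{t\le\delta\}.$$
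In this section $c$ and $C$ denote positive constants depending only on $K$. For a unit vector $\xi\in\C^d$ we write
$$\p f=\sum_j\frac{\p f}{\p z_j}\xi_j,\qquad Lf=\sum_{j,k}\frac{\p^2f}{\p z_j\p\bar z_k}\xi_j\bar\xi_k .$$
Inequalities involving these symbols are meant to hold for every unit vector $\xi$.

We first continue $V$ a distance $s$ into $K$, with an error of order $s^2=1/n$.

\begin{lemma}\label{ext}
There is $\delta_0>0$ such that, for all large $n$, there are a smooth psh function $v$ on $\Omega_s$ and a smooth function $E$ on $N_{\delta_0}$ satisfying
\begin{equation}\label{vV}
|v-V|\le Cs^2\ \text{ on }\Omega,\qquad|v-\ell\rho|\le Cs^2\ \text{ on }\{|\rho|<s\},
\end{equation}
\begin{equation}\label{E}
|E|\le Ct^2,\qquad|\nabla E|\le Ct,\qquad LE\le Lv-c+C|\p t|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We work on $\{\rho>-2s\}$, where $t>s$ and $|\rho|\le2t$. Let $\ell(z,r)$ be the mollification of $\ell$ at scale $r$. Its first derivatives in $(z,r)$ are $O(1)$, and its second derivatives are $O(1/r)$. For a constant $m\ge1$ put $\hat\ell(z)=\ell(z,mt(z))$. Then, with $C$ independent of $m$,
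$$|\p\hat\ell|\le C(1+m|\p t|),\qquad|\rho L\hat\ell|\le C\big(m^{-1}+m|\p t|^2+mt\big).$$
Also $\hat\ell\ge1$, and $\rho$ is strictly psh. Fixing $m$ large and then $\delta_0$ small, we obtain for $t\le2\delta_0$
\begin{equation}\label{cone}
L(\hat\ell\rho)\ge c-C|\p t|^2,\qquad|(\ell-\hat\ell)\rho|\le Ct^2,\qquad|\nabla((\ell-\hat\ell)\rho)|\le Ct\quad\text{a.e.}
\end{equation}

On $\{|\rho|<2s\}$ consider
$$G=\hat\ell\rho+C_1\big((\rho-s)^2-s^2/2\big).$$
By (\ref{cone}), if $C_1$ is a large constant and $s$ is small, then $G$ is psh and $G<V$ on $\{\rho=s\}$. Moreover $G>0=V$ on $\p K$. Define $v_0$ to be $G$ for $-2s<\rho\le0$, $\max(G,V)$ for $0<\rho<s$, and $V$ for $\rho\ge s$. Then $v_0$ is psh and satisfies (\ref{vV}), and $v_0-\hat\ell\rho$ satisfies the first two bounds in (\ref{E}).

Let $v$ be a mollification of $v_0$ at a scale so small that these bounds persist on $\Omega_s$ with larger constants. Put $E=v-\hat\ell\rho$. The last bound in (\ref{E}) is the first bound in (\ref{cone}).
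\end{proof}

The kernels in the next proposition have the peak height $1/s$ of a Poisson kernel in {\it one} variable. They are superharmonic in the directions where $Lv$ vanishes. In the other directions their Levi form is controlled by that of $nv$.

\begin{proposition}\label{kernel}
For all large $n$ there are functions $\vphi_a(z)$, continuous in $(a,z)\in\p K\times\Omega_s$, such that
\begin{equation}\label{size}
1\le\vphi_a\le C\Big(1+\frac1t\Big)\ \text{ on }\Omega_s,\qquad\vphi_a(z)\ge\frac{cs}{(|z-a|+s)^2}\ \text{ on }\{|\rho|<s\},
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{super}
L\vphi_a\le n\,\vphi_a\,Lv .
\end{equation}
\end{proposition}

\begin{proof}
Call a positive continuous function a supersolution if it satisfies (\ref{super}). Positive constants are supersolutions. So are sums, positive multiples and minima of supersolutions.

\medskip\noindent{\it Step 1: a correction factor.}
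We claim that there are constants $\sigma,\eps,c_1>0$ with the following property, for all small $\delta$. Let $f>0$ be smooth on an open subset of $N_\delta$, with
\begin{equation}\label{A}
\frac{t|\p f|}f\le\frac12|\p t|+\eps,\qquad\Big|\frac{t^2Lf}f+\frac14|\p t|^2\Big|\le\eps .
\end{equation}
Then $f^*:=f(1+\sigma E/t^2)$ satisfies
\begin{equation}\label{star}
\tfrac12f\le f^*\le\tfrac32f,\qquad Lf^*\le nf^*Lv-c_1f/t^2 .
\end{equation}

Indeed, put $g=f/t^2$. By (\ref{A}),
$$t|\p g|\le Cg(|\p t|+\eps),\qquad t^2|Lg|\le Cg(|\p t|^2+\eps+t).$$
Expanding $L(gE)$ and using (\ref{E}), we find for small $\eps$ and $\delta$
$$L(gE)\le g\big(Lv-c+C(|\p t|^2+|\p t|+\eps+t)\big)\le g\big(Lv-c/2+C_2|\p t|^2\big).$$
Choose $\sigma\le1/2$ with $\sigma C_2\le1/4$ and $\sigma|E|\le t^2/2$, and then take $\eps\le\sigma c/4$. Since $Lf\le g(\eps-\frac14|\p t|^2)$, we get $Lf^*\le\sigma g(Lv-c/4)$. Finally $\sigma g\le f^*/t^2\le nf^*$, which gives (\ref{star}). The first part of (\ref{star}) holds whether or not (\ref{A}) does.

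\medskip\noindent{\it Step 2: the singular part.}
Fix $a\in\p K$ and put
$$r=|z-a|,\qquad\zeta=t+2i\Im\sum_j\frac{\p\rho}{\p z_j}(a)(z_j-a_j),\qquad P=\Re\frac1\zeta=\frac t{|\zeta|^2}.$$
We have $t\le|\zeta|\le C(r+s)$, $\p\zeta=2\p t+O(r)$, $\p\bar\zeta=O(r)$ and $L\zeta=L\rho$. Hence
\begin{equation}\label{P}
\frac{t|\p P|}P=|\p t|+O(r),\qquad|LP|\le C\,\frac{r+|\zeta|}{|\zeta|^3}\le C(r+s)\frac P{t^2}.
\end{equation}
It follows that $f=\sqrt P=t^{1/2}/|\zeta|$ satisfies (\ref{A}) where $r<r_0$, for some constant $r_0>0$. If in addition $r^2<|\zeta|$, then (\ref{P}) gives $|LP|\le C|\zeta|^{-5/2}\le Cf/t^2$. By (\ref{star}), for a large constant $C_3$ the function $P+C_3f^*$ is a supersolution on
$$N_\delta\cap\{r<r_0,\ r^2<|\zeta|\}.$$

Now let $\beta=t^{1/2}/r^2$ and
$$F=\min(P+C_3f^*,\ \beta^*).$$
Where $P+C_3f^*\le\beta^*$, we have $r^2\le3|\zeta|/C_3$. For $C_3$ large this forces $r<r_0$ and $r^2<|\zeta|$. We fix such a $C_3$.

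Where $\beta^*\le P+C_3f^*$, we have $\beta\le C/t$, so $t/r\le Ct^{1/4}$. Direct differentiation shows that $\beta$ satisfies (\ref{A}) wherever $t$ and $t/r$ are small enough. Thus, if $\delta$ is small, each of the two functions defining $F$ is a supersolution near every point where it equals $F$. Hence $F$ is a supersolution on $N_\delta$. Moreover
$$ct/(r+s)^2\le F\le C/t .$$

\medskip\noindent{\it Step 3: extension to $\Omega_s$.}
Fix $\delta$ so small that $b=t^{1/2}$ also satisfies (\ref{A}) on $N_\delta$. For a large constant $C_4$ put $T=C_4\sqrt\delta/3$. The supersolution $F+C_4b^*$ exceeds $T$ on $\{t=\delta\}$. On $\{t=\delta/100\}$ it is at most $C/\delta+\frac3{20}C_4\sqrt\delta<T$. Define
$$\vphi_a=1+\begin{cases}F+C_4b^*,&t\le\delta/100,\\ \min(F+C_4b^*,T),&\delta/100\le t\le\delta,\\ T,&t\ge\delta.\end{cases}$$
This function has all the required properties.
\end{proof}

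\section{Polynomials of almost extremal growth}\label{polys}
Fix a nondegenerate point $z_0$ and write $\Delta=\Delta(z_0)$. Let $k>0$, let $u\in\LL$ be finite and continuous, and put
$$h=k(u-V).$$
The constants $c,C$ may now depend on a compact subset of $\Omega$ containing $z_0$, but {\it not} on $k$ or $u$. The meaning of ``$n$ large'' may depend on $z_0$, $k$ and $u$. For such $n$, the function $2nV+h=(2n-k)V+ku$ is psh.

Let $B$ be the ball with center $z_0$ and radius $\frac12\min(1,\operatorname{dist}(z_0,K))$.

\begin{lemma}\label{local}
For large $n$ there is a holomorphic function $f$ on $B$ with
$$f(z_0)=e^{nV(z_0)+h(z_0)/2},\qquad\int_B|f|^2e^{-2nV-h}\le Cs^{2d-2}/\Delta .$$
\end{lemma}

\begin{proof}
For $d=1$ this is the Ohsawa--Takegoshi theorem. For $d\ge2$ choose $H,Q,\HH$ in (\ref{nondeg}) with $\det\HH\ge\Delta/2$. Let $\chi_0$ be a cutoff function on $H\cap B$, equal to $1$ near $z_0$ and supported where (\ref{nondeg}) holds. Put $f_1=\chi_0e^{nQ+h(z_0)/2}$. Since $h$ is continuous, a Gaussian integral gives
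$$\int_{H\cap B}|f_1|^2e^{-2nV-h}\le(1+o(1))\frac{(\pi/2n)^{d-1}}{\det\HH}.$$
The same integral for $\db f_1$ is exponentially small in $n$.

Solve $\db g_1=\db f_1$ on $H\cap B$ by H\"ormander's estimate, with the weight
$$2nV+h+d\log|z-z_0|^2+|z-z_0|^2 .$$
The singularity forces $g_1(z_0)=0$, and $\int|g_1|^2e^{-2nV-h}$ is exponentially small. Extend $f_1-g_1$ to $B$ by the Ohsawa--Takegoshi theorem.
\end{proof}

\begin{proposition}\label{key}
There is a constant $C_0=C/\Delta$ such that, for all large $n$ and every $\nu\in\MM(K)$, some $p\in\PP_n$ satisfies
\begin{equation}\label{key1}
p(z_0)=e^{nV(z_0)+h(z_0)/2},\qquad\int|p|^2e^{-h}d\nu\le C_0,
\end{equation}
and, for every $2s$-separated set $A\subset\p K$,
\begin{equation}\label{key2}
\sum_{a\in A}|p(a)|^2e^{-h(a)}\le C_0/s .
\end{equation}
The threshold for $n$ does not depend on $\nu$.
\end{proposition}

The powers of $s$ balance as follows. The mean value inequality on a ball of radius $s$ costs $s^{-2d}$. Lemma \ref{local} gains $s^{2d-2}$, Lemma \ref{twist} gains $s$, and Proposition \ref{kernel} gains the last factor $s$.

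\begin{proof}
{\it Step 1: the weight.}
Let $\pi:K\to\p K$ be a Borel choice of nearest boundary point, and put
$$\vphi=\int\vphi_{\pi(z)}\,d\nu(z).$$
Then $1\le\vphi\le C(1+1/t)$ and, by linearity, $L\vphi\le n\vphi Lv$. Apply the inequality $L\log f\le Lf/f$ to mollifications of $\vphi$ and pass to the limit. This shows that $v-\frac1n\log\vphi$ is psh on $\Omega_s$. Note that $\frac1n\log\vphi=o(s)$, uniformly in $\nu$.

Let $\theta$ be a smooth convex nondecreasing function with $\theta(x)=-s/2$ for $x\le-2s/3$ and $\theta(x)=x$ for $x\ge-s/3$. Put
$$W=\theta(v),\qquad W'=\theta\big(v-\tfrac1n\log\vphi\big).$$
By (\ref{vV}), both functions equal $-s/2$ near $\{\rho=-s\}$. Extended by this constant, they are psh on $\C^d$, and $W$ is smooth. Define
$$\phi=nW'+(n-k)W+ku+d\log|z-z_0|^2+\log(1+|z|^2).$$

On $\{\rho>-s/(4\Lambda)\}$ both arguments of $\theta$ exceed $-s/3$, and $k|V-v|\le1$. Hence, on this set,
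\begin{equation}\label{phi}
\big|\phi-\big(2nv+h-\log\vphi+d\log|z-z_0|^2+\log(1+|z|^2)\big)\big|\le1 .
\end{equation}
On $\{\rho\le-s/(16\Lambda)\}$ we have $W'\le W\le-cs$. Hence, for large $n$,
\begin{equation}\label{deep}
\phi\le-c\sqrt n\qquad\text{on }\{\rho\le-s/(16\Lambda)\}.
\end{equation}

\medskip\noindent{\it Step 2: the polynomial.}
Let $f$ be given by Lemma \ref{local}. Let $\chi\in C_c^\infty(B)$ be a fixed cutoff function, equal to $1$ on the concentric ball of half the radius, and put $\alpha=f\,\db\chi$. On $\supp\alpha$ we have $\vphi\le C$, so $e^{-\phi}\le Ce^{-2nV-h}$ there by (\ref{phi}) and (\ref{vV}).

Apply Lemma \ref{twist} with $y=W+s/2$ and $N=n-k$; note that $y\ge c$ on $B$. We obtain $g$ with $\db g=\alpha$ and
\begin{equation}\label{g}
\int|g|^2e^{-\phi}+\frac1s\int_{\{y\le s\}}|g|^2e^{-\phi}\le Cs^{2d-2}/\Delta .
\end{equation}
The function $p=\chi f-g$ is entire. Since $e^{-\phi}$ is not integrable at $z_0$, we have $g(z_0)=0$, so $p(z_0)=f(z_0)$. At infinity $\phi\le(2n+2d+2)\log|z|+O(1)$, so (\ref{g}) forces $p\in\PP_n$.

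On the layer $\Sigma=\{|\rho|<s/(4\Lambda)\}$ we have $p=-g$ and $y\le s$. From (\ref{phi}) and (\ref{g}),
\begin{equation}\label{layer}
\int_\Sigma|p|^2\vphi\,e^{-2nv-h}\le Cs^{2d-1}/\Delta .
\end{equation}

\medskip\noindent{\it Step 3: estimates on $K$.}
Choose $c_2\le1$ so small that, for $z\in K$, we have $|\rho-\rho(z)|\le s/(16\Lambda)$ on $B_z=B(z,c_2s)$. Let $K'=K\cap\{\rho\ge-s/(8\Lambda)\}$. By (\ref{deep}), (\ref{g}) and the mean value inequality on $B_z$, the function $|p|^2e^{-h}$ tends to $0$ on $K\setminus K'$, uniformly in the point and in $\nu$.

Now let $z\in K'$, so that $B_z\subset\Sigma$. Since $\ell$ is Lipschitz and $\rho(z)\le0$, (\ref{vV}) gives
$$v(w)\le A_z(w)+Cs^2\quad\text{on }B_z,\qquad\text{where }A_z(w)=\ell(z)\,d\rho(z)(w-z).$$
The function $A_z$ is real affine and vanishes at $z$, so $|p|^2e^{-2nA_z}$ is subharmonic. Also $ns^2=1$, and $h$ varies by at most $1$ on $B_z$ for large $n$. Therefore
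\begin{equation}\label{mean}
|p(z)|^2e^{-h(z)}\le Cs^{-2d}\int_{B_z}|p|^2e^{-2nv-h}.
\end{equation}
Since $\vphi\ge1$, (\ref{mean}) and (\ref{layer}) give (\ref{key2}).

If $z\in K'$ and $w\in B_z$, then $|w-\pi(z)|\le Cs$, and (\ref{size}) gives $\vphi_{\pi(z)}(w)\ge c/s$. Consequently
$$\nu\big(K'\cap B(w,c_2s)\big)\le Cs\,\vphi(w),\qquad w\in\Sigma .$$
Integrating (\ref{mean}), and using Fubini's theorem and (\ref{layer}), we obtain
$$\int_{K'}|p|^2e^{-h}d\nu\le Cs^{1-2d}\int_\Sigma|p|^2\vphi\,e^{-2nv-h}\le C/\Delta .$$
This proves (\ref{key1}).
\end{proof}

\begin{proof}[Proof of Theorems \ref{szego} and \ref{opm}]
Let $p\in\PP_n$ with $p(z_0)=1$, and let $\omega\in J(z_0)$. Then $\int\log|p|\,d\omega\ge-nV(z_0)$. By Jensen's inequality,
$$\int|p|^2d\mu\ge\int|p|^2\frac{d\mu}{d\omega}\,d\omega\ge e^{-2nV(z_0)}\exp\int\log\frac{d\mu}{d\omega}\,d\omega .$$
This is the lower bound in (\ref{main}).

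For the upper bound, the minimax theorem and Proposition \ref{key} give, for large $n$,
$$\min_{p}\max_K|p|^2e^{-h}=\max_{\nu\in\MM(K)}\min_p\int|p|^2e^{-h}d\nu\le C_0e^{-2nV(z_0)-h(z_0)},$$
where $p$ ranges over the elements of $\PP_n$ with $p(z_0)=1$. Given $q\in C(K)$, apply this to the pairs $(k,u)$ in the definition of $\Gamma_{z_0}(q)$. For these pairs $h\le q$ on $K$, and $C_0$ does not depend on the pair. Hence
\begin{equation}\label{weighted}
\limsup_{n\to\infty}\ e^{2nV(z_0)}\min_p\max_K|p|^2e^{-q}\le C_0e^{-\Gamma_{z_0}(q)} .
\end{equation}
By (\ref{growth}), the case $q=0$ is the first assertion of Theorem \ref{opm}.

Suppose that positive measures $\mu_n$ on $K$ tend weak-* to $\mu$ along a subsequence. By (\ref{weighted}), along that subsequence,
$$\limsup\tilde\lambda_n(\mu_n,z_0)\le C_0\inf_qe^{-\Gamma_{z_0}(q)}\int e^qd\mu=C_0S(\mu,z_0),$$
the equality being (\ref{Sdual}). The choice $\mu_n=\mu$ completes Theorem \ref{szego}. The choice $\mu_n=\nu_n$ completes Theorem \ref{opm}, because $\tilde\lambda_n(\nu_n,z_0)\ge1$.
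\end{proof}

\section{The balayage of a point mass}\label{balsec}
We now prove Theorem \ref{bal}. The integration by parts below is modeled on the differentiation of the Monge--Amp\`ere energy by Berman and Boucksom \cite{BB}.

\begin{proof}[Proof of Theorem \ref{bal}, part 1)]
By Lemma \ref{reg}, $V$ is twice differentiable almost everywhere in $\Omega$. There the current $T=(dd^cV)^{d-1}$ has locally bounded coefficients, given by the pointwise Hessian. At a point of twice differentiability where $T\ne0$, the Levi form is positive definite on some hyperplane, and Taylor's formula gives (\ref{nondeg}).

To prove uniqueness, fix $q\in C(K)$ and $\eps>0$, and put
$$U=\sup\{u\in\LL:\ u\le\eps q\text{ on }K\},\qquad h=(U-V)/\eps .$$
Since $K$ is locally regular, $U$ is continuous, and $(dd^cU)^d$ is carried by $K\cap\{U=\eps q\}$, see \cite[Appendix B]{ST}. Also $|h|\le\|q\|_K$, and $h(z)\le\Gamma_z(q)$ for every $z$.

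Let $\rho^+=\max(\rho,0)$ and $T_j=(dd^cU)^j\wedge(dd^cV)^{d-1-j}$ for $0\le j\le d-1$. The functions $U$, $V$, $\rho^+$ differ from $\frac12\log(1+|z|^2)$ by bounded functions, so we may integrate by parts on $\mathbb P^d$. Since $\rho^+-V$ vanishes on $K$,
$$\sum_j\int h\,dd^c(\rho^+-V)\wedge T_j=\frac1\eps\int(\rho^+-V)\big((dd^cU)^d-(dd^cV)^d\big)=0 .$$
Moreover, replacing one factor $dd^cV$ by $dd^cU$ in a mixed Monge--Amp\`ere measure does not increase the integral of $h$. Indeed, the change is $-\eps\int dh\wedge d^ch\wedge R\le0$, where $R$ is the product of the other factors. Therefore
\begin{align*}
\int h\,dd^c\rho^+\wedge T&\ge\frac1d\sum_j\int h\,dd^c\rho^+\wedge T_j=\frac1d\sum_j\int h\,dd^cV\wedge T_j\\
&\ge\int h\,(dd^cU)^d=\int q\,(dd^cU)^d .
\end{align*}
The function $z\mapsto\Gamma_z(q)$ is bounded and lower semicontinuous, and $U\to V$ uniformly as $\eps\to0$. We conclude that
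$$\int\Gamma_z(q)\,dd^c\rho^+\wedge T\ge\int q\,(dd^cV)^d .$$

Add the same inequality for $-q$. By Lemma \ref{dual},
$$\Gamma_z(q)+\Gamma_z(-q)=\min_{J(z)}\int q\,d\omega-\max_{J(z)}\int q\,d\omega\le0,$$
so this sum vanishes almost everywhere for $dd^c\rho^+\wedge T$. Letting $q$ run through a countable dense set, we see that $J(z)$ is a singleton almost everywhere for this measure. In $\Omega$ the measure has positive density wherever $T\ne0$, because $\rho$ is strictly psh. This proves the first assertion.

Finally, let $V_\tau=\max(V,\tau)$. The equilibrium measure of $\{V\le\tau\}$ is $\mu_\tau=(dd^cV_\tau)^d$. For $\tau'<\tau$ we have $dd^cV_\tau\wedge(dd^cV_{\tau'})^{d-1}=dd^cV_\tau\wedge T$. Letting $\tau'\to\tau$ gives $\mu_\tau=dd^cV_\tau\wedge T$. Hence, on $\Omega$,
$$\int_0^\infty\mu_\tau\,d\tau=\tfrac12dd^c(V^2)\wedge T=dV\wedge d^cV\wedge T .$$
This nonzero measure is absolutely continuous and is carried by $\{T\ne0\}$. The remaining assertions follow.
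\end{proof}

\begin{proof}[Proof of Theorem \ref{bal}, part 2)]
Let $\omega\in J(z_0)$. The function $W$ from the proof of Proposition \ref{key} belongs to $\LL$. It satisfies $W(z_0)\ge V(z_0)-Cs^2$, $W\le Cs^2$ on $K$, and $W=-s/2$ on $\{\rho\le-s\}$. Hence $\omega(\{\rho\le-s\})\le Cs$, and $\omega$ is carried by $\p K$.

Apply Proposition \ref{key} with $h=0$ and $\nu=\omega$, allowing constants to depend on $z_0$. Then $\int\log|p|\,d\omega\ge0$ and $\int|p|^2d\omega\le C_0$. Thus $\int\log^-|p|\,d\omega\le C$, and for small $\eps>0$,
$$\omega(\{|p|<\eps\})\le C/\log(1/\eps).$$
By (\ref{key2}), the set $\p K\cap\{|p|\ge\eps\}$ is covered by at most $C_0/(\eps^2s)$ balls of radius $2s$. Those of $\omega$-measure less than $\eps^3s$ have total measure at most $C_0\eps$. Hence, for all large $n$, the set
$$F_n=\{a\in\p K:\ \omega(B(a,4s))\ge\eps^3s\}$$
has $\omega$-measure at least $1-C/\log(1/\eps)$.

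The same bound holds for the set of points lying in infinitely many $F_n$. On that set the upper one-dimensional density of $\omega$ is bounded below by a positive constant. The set therefore has finite length \cite[Theorem 6.9]{Ma}. Let $\eps\to0$.
\end{proof}

\section{A smooth set with unbounded Widom factors}\label{example}
The example rests on a simple fact: a holomorphic function bounded by $|A|^{1/2}$ on a long annulus in the $A$-plane is much smaller than this bound in the middle of the annulus. We place $z_0$ in the middle of infinitely many such annuli. The nested quadratic curves used for this are borrowed from Wermer's construction of a hull without analytic discs \cite{We}. The auxiliary notation in this section is independent of that used above.

\begin{proof}[Proof of Theorem \ref{counter}]
{\it Step 1: a family of admissible sets.}
Let $d=2$ and $z_0=(2,0)$. Put
$$\zeta=\frac1{z_1},\qquad x_0=\zeta-\frac12,\qquad w_0=\frac{z_2}{z_1},\qquad t_0=\frac{w_0}{x_0}=\frac{z_2}{1-z_1/2}.$$
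Then $(x_0,w_0)$ is an affine chart of $\mathbb P^2$ with origin $z_0$, and $(z_1,t_0)$ are coordinates on $\{|z_1|<2\}$. Let
$$R=\{|z_1|\le3/2,\ |t_0|\le3\},\qquad Y=\{|\zeta|\le2,\ |w_0|\le10\}.$$
Note that $R\cap\{|z_1|\ge1/2\}\subset Y$.

Fix a smooth even convex function $\gamma$ vanishing on $[-1,1]$, with $\gamma(2)>1$. Fix a smooth function $\sigma(z_1)$ equal to $0$ near $0$ and to $1$ for $|z_1|\ge1/2$. For smooth real functions $\psi$ on the chart and $\theta$ on $R$, define
$$K(\psi,\theta)=\big\{z\in R:\ |z_1|^2e^{2\sigma\psi}+\theta^2+\gamma(\Re t_0)\le1\big\}.$$
For $(\psi,\theta)=(0,\Im t_0)$ the defining function is convex in $(z_1,t_0)$, strictly psh, and larger than $1$ on $\p R$.

We only use pairs for which $|\psi|<1/10$ on $Y$ and $(\sigma\psi,\theta)$ is sufficiently close to $(0,\Im t_0)$ in $C^2(R)$. Then $K(\psi,\theta)$ is diffeomorphic to a ball, and it is a regular compact sublevel set of a strictly psh function on $\operatorname{int}R$. Since $\operatorname{int}R$ is a pseudoconvex Runge domain, $K(\psi,\theta)$ is admissible.

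\medskip\noindent{\it Step 2: the induction.}
For positive numbers $\eps_j,\eta_j$ to be chosen, define polynomials on the chart by
$$A_j=\eps_jx_j+\eta_j+w_j,\qquad A_j'=\eps_jx_j+\eta_j-w_j,$$
$$x_{j+1}=x_j^2,\qquad w_{j+1}=A_jA_j'-\eta_j^2=\eps_j^2x_j^2+2\eps_j\eta_jx_j-w_j^2 .$$
The sets $X_j=\{w_j=0,\ |\zeta|\le2\}$ are compact and contain $z_0$. The functions $1/x_j$ and $t_j=w_j/x_j$ are holomorphic near $R$, and
\begin{equation}\label{tj}
t_{j+1}=\eps_j^2-t_j^2+2\eps_j\eta_j/x_j .
\end{equation}

Starting from $\psi_0=0$ and $\theta_0=\Im t_0$, we construct integers $n_j$ and pairs $(\psi_j,\theta_j)$, with $\psi_j$ psh, such that:
\begin{enumerate}
\item[(a)] $X_j\subset\{|w_0|<1/10\}$. Near $X_j$ the $A_i$ with $i<j$ do not vanish, and $\psi_j=\sum_{i<j}\frac1{2n_i}\log|A_i|$.
\item[(b)] For some $r_j>0$ and some smooth $g_j$, we have $\theta_j=g_j\Im t_j$ on $R\cap\{|t_j|<r_j\}$.
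\end{enumerate}

Suppose these hold for $j$. Choose $\eps_j<r_j/2$ so small that, whenever $\eta_j\le\eps_j$, the set $X_{j+1}$ lies in a neighborhood of $X_j$ on which the conditions in (a) hold. Let $\chi_j$ be a cutoff function of $t_j$, equal to $1$ near $\pm\eps_j$ and supported within distance $\eps_j/2$ of these two points. Put
$$\theta_{j+1}=\theta_j-\chi_jg_j\,\frac{\eps_j\eta_j\Im(1/x_j)}{\Re t_j}.$$
By (\ref{tj}), $\theta_{j+1}=-g_j\Im t_{j+1}/(2\Re t_j)$ where $\chi_j=1$. If $\eta_j$ and $r_{j+1}$ are small, this region contains $R\cap\{|t_{j+1}|<r_{j+1}\}$, which gives (b) for $j+1$. Also $\theta_{j+1}\to\theta_j$ in $C^\infty(R)$ as $\eta_j\to0$. With $b_j=\frac12\eps_j4^{-2^j}$, we require in addition that
\begin{equation}\label{eta}
4(\eta_j/b_j)^{1/2}<1/(j+1).
\end{equation}

On $X_{j+1}$ we have $A_jA_j'=\eta_j^2$, so $A_j\ne0$. Let $G_j$ be a regularized maximum of $\log|A_j|$ and a very negative constant, so that $G_j=\log|A_j|$ near $X_{j+1}$. Then $|G_j|\le2^j\log^+|(x_0,w_0)|+C_j$ for some $C_j\ge0$. Put
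$$\psi_{j+1}=\psi_j+G_j/(2n_j),$$
where $n_j\ge4^j(1+C_j)$ is a large integer divisible by $2n_i$ for all $i<j$. This gives (a) for $j+1$. By taking $\eta_j$ small and then $n_j$ large, we can make the change in the pair as small as we like in $C^\infty$ on compact sets.

\medskip\noindent{\it Step 3: the loss in degree $n_j$.}
Write $n=n_j$, $\eta=\eta_j$, $b=b_j$, and put $K_{j+1}=K(\psi_{j+1},\theta_{j+1})$ and $u_{j+1}=\log|z_1|+\psi_{j+1}$. We claim that
\begin{equation}\label{loss}
M_{n}(z_0,K_{j+1})\,e^{-nu_{j+1}(z_0)}<1/(j+1).
\end{equation}

Let $X^+=X_{j+1}\cap\{u_{j+1}\ge0\}$, including the points where $\zeta=0$. This is a compact subset of $\{|\zeta|<2\}$, and it contains $X_{j+1}\cap\{|x_0|\le1/4\}$. At a point of $X_{j+1}$ where $u_{j+1}=0$, we have $|\log|z_1||<1/10$. Hence $|x_0|>2/5$ and $|t_0|<1/4$ there, and $\theta_{j+1}=0$ by (b). So the relative boundary of $X^+$ lies in $K_{j+1}$.

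Let $p\in\PP_n$ with $\|p\|_{K_{j+1}}\le1$. The function
$$f=\zeta^np\,\prod_{i<j}A_i^{-n/(2n_i)}$$
is holomorphic near $X_{j+1}$, and there $|f||A_j|^{-1/2}=|p|e^{-nu_{j+1}}$. Since $\log|A_j|$ is pluriharmonic near $X^+$, the maximum principle on the curve gives $|f|\le|A_j|^{1/2}$ on $X^+$.

The polynomial map $(x_0,w_0)\mapsto(A_j,A_j')$ is proper, and its fiber over $(\eta,\eta)$ is $\{x_j=w_j=0\}=\{z_0\}$. Let $\eta^2/b\le|A|\le b$. On the fiber over $(A,\eta^2/A)$ we have $w_{j+1}=0$ and $|x_j|\le2b/\eps_j$, hence $|x_0|\le1/4$. This fiber therefore lies in $X^+$.

Let $F(A)=\sum_{m\in\mathbb Z}c_mA^m$ be the average of $f$ over this fiber, counted with multiplicity. It is holomorphic on the annulus, $|F(A)|\le|A|^{1/2}$, and $F(\eta)=f(z_0)$. Cauchy's estimates give $|c_m|\le b^{1/2-m}$ for $m\ge1$ and $|c_m|\le(\eta^2/b)^{1/2-m}$ for $m\le0$. Therefore
$$|p(z_0)|e^{-nu_{j+1}(z_0)}=\eta^{-1/2}|F(\eta)|\le2\sum_{m\ge1}(\eta/b)^{m-1/2}\le4(\eta/b)^{1/2},$$
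and (\ref{loss}) follows from (\ref{eta}).

\medskip\noindent{\it Step 4: the limit.}
For fixed $n$, the number $M_n(z_0,K(\psi,\theta))$ depends continuously on the pair. We make the successive changes so small that $(\psi_j,\theta_j)$ converges in $C^\infty$ on compact sets to a pair $(\psi,\theta)$ as in Step 1, and that each strict inequality (\ref{loss}) persists for $K=K(\psi,\theta)$ and $u=\log|z_1|+\psi$.

The choice of the $n_j$ gives $\psi\le\log^+|(x_0,w_0)|+1$. Hence $u\le\log^+|z|+O(1)$, and $u$ extends across $\{z_1=0\}$ to a member of $\LL$. On $K\cap\{|z_1|\ge1/2\}$ we have $u\le0$ by the definition of $K$. On $R\cap\{|z_1|\le1/2\}$ we have $u\le\frac1{10}-\log2<0$, by the maximum principle in $z_1$ with $t_0$ fixed. Thus $u\le V_K$, and by (\ref{growth})
$$\tilde B_{n_j}(\nu_{n_j},z_0)\le(j+1)^{-2}.$$

For $d>2$, add $|z_3|^2+\dots+|z_d|^2$ to the defining function and take $z_0=(2,0,\dots,0)$. The same estimate follows by restricting polynomials to $\C^2$, since $u\le V_K$ still holds.

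Finally, choose increasing degrees $m_i$ with $\tilde\lambda_{m_i}(\nu_{m_i},z_0)\ge4^i$, and put $\mu=\sum_{i\ge1}2^{-i}\nu_{m_i}$. Then $\tilde\lambda_{m_i}(\mu,z_0)\ge2^i$.
\end{proof}

We close with two comments on the question, raised in \cite{CLW} for planar sets, of whether $\tilde B_n(\nu_n,z_0)$ has a limit.
\begin{enumerate}
\item In $\C^2$ the limit can fail to exist for an admissible set diffeomorphic to a ball. Take the set $K_1$ above. The maximum principle on $X^+$ gives $V_{K_1}(z_0)=u_1(z_0)$. If $n$ is an even multiple of $n_0$, the polynomial $z_1^nA_0^{n/(2n_0)}$ shows that $\tilde B_n(\nu_n,z_0)=1$. If $n$ is an odd multiple of $n_0$, Step 3 applies to $f=\zeta^np\,A_0^{-(n-n_0)/(2n_0)}$ and gives $\tilde B_n(\nu_n,z_0)\le16\eta_0/b_0<1$.

\item We have not determined exact asymptotics for $d\ge2$, nor decided when the OPM's converge. The proof of Theorem \ref{opm} does give a sufficient condition. If $z_0\in\Omega^*$ and (\ref{weighted}) holds with $C_0=1$, then every limit point $\nu$ of the OPM's has $S(\nu,z_0)\ge1$. Equality in Jensen's inequality then forces $\nu=\hat\delta_{z_0}$.
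\end{enumerate}

\end{document}
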